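\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\K{\mathcal K}
\newcommand\Val{\mathbf{Val}}
\newcommand\ValU{\mathbf{Val}^{U(n)}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short derivation of the unitary valuation algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Fu proved that the algebra $\ValU$ of continuous valuations on $\C^n$ invariant under translations and the unitary group is $\R[s,t]/(f_{n+1},f_{n+2})$, where $f_k$ is the degree $k$ part of $\log(1+s+t)$. We give a short proof. A Gaussian determinant shows that, after the substitution $s=xy$, $t=x+y$, the top degree part of a polynomial in the generators is its coefficient of $x^ny^n$. The theorem then follows from the inequality $\dim\ValU\le\binom{n+2}2$, which we prove directly by reduction to $\C^2$.
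\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hadwiger \cite{Had}, the intrinsic volumes span the space of continuous convex valuations on $\R^n$ that are invariant under rigid motions. Alesker \cite{A00,A01,A04} showed that the corresponding space $\Val^G$ remains finite dimensional when the rotation group is replaced by any compact group $G$ transitive on the unit sphere, and that it carries a natural product. For $G=U(n)$ he found its dimension \cite{A01} and a basis \cite{A03}, using the representation theory of $GL(2n,\R)$. Starting from this basis, Fu \cite{Fu06} determined the product (see Thm.~\ref{thm:main} for the precise form).

\begin{maintheorem}[Fu]
Let $\deg s=2$ and $\deg t=1$, and write $\log(1+s+t)=\sum_{k\ge1} f_k$ with $f_k$ homogeneous of degree $k$. Then $\ValU\simeq\R[s,t]/(f_{n+1},f_{n+2})$ as graded $\R$-algebras.
\end{maintheorem}

The original proof is an induction on the matrices of the kinematic formulas. A shorter one appears in Fu's lecture notes \cite{Fu14}. It takes the dimension from Alesker, evaluates the monomials of top degree by transfer to $\C P^n$, and checks the relations by Poincar\'e duality and a binomial summation of Pfaff--Saalsch\"utz type. More recently Breiding, B\"urgisser, Lerario and Mathis \cite{BBLM25} derived generators and relations in the language of zonoids, using the positivity of a matrix of moments. They also invoke Alesker's bound on the dimension, and point out that it can be obtained independently through K\"ahler angles.

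The proof given here rests on two observations. The first is that the monomials of top degree take the values $\binom{2m}m$ on the unit ball, and that this number is the coefficient of $x^ny^n$ in $(xy)^{n-m}(x+y)^{2m}$. In the variables $x,y$ the $f_k$ are multiples of the power sums, and one sees at once that every relation lies in $(f_{n+1},f_{n+2})$. There is no matrix to invert and no sum to evaluate. The second is that the dimension of $\ValU$ is controlled by the degree two valuations on $\C^2$, where it comes down to counting the quadratic forms on $\R^3$ invariant under rotation about an axis.

We use only the classical theorems of McMullen, Hadwiger and Klain and the facts that define the algebra $\Val^G$, all stated in Section~\ref{sec:algebra}. In particular we assume neither Alesker's dimension formula nor his basis, and we need no Poincar\'e duality, kinematic formula or transfer principle.

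Several ingredients have precedents. The Gaussian description of intrinsic volumes goes back to Tsirelson \cite{Tsi}. Lemma~\ref{lm:product} is a form of the known rule for multiplying Crofton valuations \cite{BF06}, and is close to the random determinants of \cite{BBLM22,BBLM25}. The values in Lemma~\ref{lm:top} are known \cite{BF11,Fu14}. Proposition~\ref{prop:bound} was obtained in \cite{BF11} with the help of Alesker's results. Our proof of it combines Tasaki's normal form for real subspaces \cite{Tas} with the device of restricting a valuation to cylinders, familiar from the proof of Hadwiger's theorem \cite{Kl95}.

\section{General results}

In this section $V$ is a euclidean space of dimension $d$, and $G\subset O(V)$ is a compact group, transitive on the unit sphere, with Haar probability measure $dg$. Let $\K(V)$ be the space of nonempty compact convex subsets of $V$, with the Hausdorff metric. A \emph{valuation} is a function $\phi:\K(V)\to\R$ with $\phi(K\cup K')+\phi(K\cap K')=\phi(K)+\phi(K')$ whenever $K\cup K'$ is convex; we set $\phi(\emptyset)=0$. The continuous valuations invariant under $G$ and under translations form the space $\Val^G$. Those that are homogeneous of degree $k$ form $\Val^G_k$. The Euler characteristic $\chi$ is the valuation equal to $1$ on $\K(V)$.

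\subsection{$\Val^G$ as an algebra}\label{sec:algebra}
We quote two theorems. The first is classical.

\begin{theorem}\label{thm:classical}\
\begin{itemize}
\item {\rm(McMullen \cite{McM})} $\Val^G=\bigoplus_{k=0}^d\Val^G_k$.
\item {\rm(Hadwiger \cite{Had})} If $\phi\in\Val_k^G$ and $E\subset V$ is a subspace of dimension $k$, then the restriction of $\phi$ to $\K(E)$ is $\Kl_\phi(E)\vol_k$ for some number $\Kl_\phi(E)$.
\item {\rm(Klain \cite{Kl95,Kl00})} If moreover $\phi(-K)=\phi(K)$ for all $K$, and $\Kl_\phi(E)=0$ for all $E$, then $\phi=0$.
\end{itemize}
\end{theorem}

The second is the definition of the product, in the form in which it is used in \cite{Fu06}.

\begin{theorem}[Alesker \cite{A00,A01,A04}]\label{thm:alesker}
The space $\Val^G$ is finite dimensional, and is spanned by the valuations
$$\mu_A(K):=\int_G\vol(gK-A)\,dg,\qquad A\in\K(V).$$
It is a commutative graded algebra with unit $\chi$, whose product is determined by
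\begin{equation}\label{eq:product}
(\mu_A\cdot\phi)(K)=\int_G\int_V\phi\bigl(gK\cap(v+A)\bigr)\,dv\,dg .
\end{equation}
\end{theorem}

Finitely many evaluations $\phi\mapsto\phi(K)$ serve as linear coordinates on $\Val^G$. Hence every subspace of $\Val^G$ is closed under pointwise limits and expectations, and multiplication by a fixed element commutes with both.

\subsection{Random linear maps}
Call a random linear map $L:V\to\R^k$ \emph{admissible} if all moments of $\|L\|$ are finite and $L\circ g$ is distributed like $L$ for each $g\in G$. For such a map put
$$[L](K):=\E\vol_k(LK).$$

\begin{lemma}\label{lm:product}
If $L$ is admissible then $[L]\in\Val^G_k$. If $L':V\to\R^{k'}$ is admissible and independent of $L$, then
$$[L]\cdot[L']=[L,L'],$$
where the right side refers to the admissible map $(L,L'):V\to\R^{k+k'}$.
\end{lemma}

\begin{proof}
For a fixed linear map $\ell:V\to\R^k$ and $\phi\in\Val^G$, put
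$$T_\ell\phi(K):=\int_G\int_{\R^k}\phi\bigl(gK\cap\ell^{-1}(z)\bigr)\,dz\,dg .$$
We claim that $T_\ell\chi\in\Val^G$ and $T_\ell\chi\cdot\phi=T_\ell\phi$. If $\ell$ is not onto then $T_\ell=0$. Otherwise let $A_R$ be the ball of radius $R$ in $F:=\ker\ell$, and write $v=w+z$ in \eqref{eq:product}, with $w\in F$ and $z\in F^\perp$. Suppose $K$ lies in the ball of radius $R_0$ about the origin. Then $gK\cap(v+A_R)$ equals $gK\cap(z+F)$ if $|w|\le R-R_0$, and is empty if $|w|>R+R_0$ or $|z|>R_0$. As $\phi$ is bounded on the convex subsets of that ball,
$$\lim_{R\to\infty}\frac{(\mu_{A_R}\cdot\phi)(K)}{\vol_{d-k}(A_R)}=\int_G\int_{F^\perp}\phi\bigl(gK\cap(z+F)\bigr)\,dz\,dg=c\,T_\ell\phi(K),$$
where $c>0$ depends only on $\ell$. Comparison with the case $\phi=\chi$ proves the claim.

Now $\E\,T_L\chi=[L]$, so $[L]\in\Val_k^G$ and $[L]\cdot[L']=\E\,T_L[L']$. The last expression equals $[L,L']$, since by Fubini's theorem
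$$\int_{\R^k}\vol_{k'}\bigl(L'(K\cap L^{-1}(z))\bigr)\,dz=\vol_{k+k'}\bigl((L,L')K\bigr).\qedhere$$
\end{proof}

\section{The unitary case}

\subsection{Statement of the main theorem}
From now on $V=\C^n$ and $G=U(n)$, with $n\ge1$. Let $B$ be the unit ball of $\C^n$, and let $\omega_k$ be the volume of the unit ball of $\R^k$, so that $\omega_{2n}=\pi^n/n!$. For $K\in\K(\C^n)$, let $V_k^{2n}(K)$ be the measure of the set of real affine planes of codimension $k$ that meet $K$, and let $W^n_1(K)$ be the measure of the set of complex affine hyperplanes that meet $K$. The measures are the ones invariant under euclidean and unitary motions respectively, normalized by $V_k^{2n}(B)=\omega_k$ and $W_1^n(B)=\pi$. We prove the full statement of \cite[Thm.~3.1]{Fu06}.

\begin{theorem}\label{thm:main}\
\begin{itemize}
\item The valuations $V_1^{2n}$ and $W_1^n$ generate the algebra $\ValU$.
\item There is a unique homomorphism $\varphi_n:\R[s,t]\to\ValU$ of graded algebras such that
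\begin{equation}\label{eq:normalization}
\varphi_n(t)\ge0,\qquad\varphi_n(t^2)=\frac{2(2n-1)}\pi V_2^{2n},\qquad\varphi_n(s)=\frac n\pi W_1^n.
\end{equation}
It is surjective, with kernel $(f_{n+1},f_{n+2})$.
\item For all $k\ge1$,
\begin{equation}\label{eq:recursion}
ksf_k+(k+1)tf_{k+1}+(k+2)f_{k+2}=0,
\end{equation}
and for $n\ge2$ the diagram
$$\begin{CD}
\R[s,t]/(f_{n+1},f_{n+2}) @>\varphi_n>> \ValU\\
@VVV @VVrV\\
\R[s,t]/(f_n,f_{n+1}) @>\varphi_{n-1}>> \Val^{U(n-1)}
\end{CD}$$
commutes, where $r$ is restriction to $\C^{n-1}\subset\C^n$.
\end{itemize}
\end{theorem}

\subsection{First deductions}
By a \emph{Gaussian vector} in a euclidean space we mean a random vector $\gamma$ with density $e^{-\pi|\gamma|^2}$. Its orthogonal projection to any subspace is again Gaussian. In $\R^j$ its mean length is $\rho_j:=\Gamma(\frac{j+1}2)/\bigl(\sqrt\pi\,\Gamma(\frac j2)\bigr)$. Thus
\begin{equation}\label{eq:gauss}
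\rho_{2j}\rho_{2j-1}=\frac{2j-1}{2\pi},\qquad\text{and}\qquad \E|\gamma|^2=\frac j\pi\ \text{ in }\C^j .
\end{equation}

Let $\gamma$ be Gaussian in $\C^n$, and let $\langle\,,\rangle$ be the hermitian product. Consider the admissible maps
$$\xi:=\langle\,\cdot\,,\gamma\rangle:\C^n\to\C=\R^2,\qquad\eta:=2\re\xi:\C^n\to\R .$$
We \emph{define} $\varphi_n$ by $\varphi_n(s):=[\xi]$ and $\varphi_n(t):=[\eta]$. By Lemma~\ref{lm:product},
\begin{equation}\label{eq:monomial}
\varphi_n(s^pt^q)=[\xi_1,\dots,\xi_p,\eta_1,\dots,\eta_q],
\end{equation}
where the entries are copies of $\xi$ and $\eta$ formed from $p+q$ independent Gaussian vectors.

\begin{lemma}\label{lm:values}
The valuation $\varphi_n(t)$ is a positive multiple of $V_1^{2n}$, the relations \eqref{eq:normalization} hold, and $r\circ\varphi_n=\varphi_{n-1}$.
\end{lemma}

\begin{proof}
If $L$ is almost surely onto, then $[L](K)=\E\int\chi(K\cap L^{-1}(z))\,dz$ is the measure of the set of planes $L^{-1}(z)$ that meet $K$. This measure on planes is locally finite, and is invariant under translations and under every rotation that preserves the distribution of $L$. By the uniqueness of invariant measures, $[\eta]$, $[\eta_1,\eta_2]$ and $[\xi]$ are positive multiples of $V_1^{2n}$, $V_2^{2n}$ and $W_1^n$. The constants in \eqref{eq:normalization} are found by evaluating on $B$:
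$$[\eta_1,\eta_2](B)=4\pi\,\E|\gamma_1\wedge\gamma_2|=4\pi\rho_{2n}\rho_{2n-1}=2(2n-1),\qquad[\xi](B)=\pi\,\E|\gamma|^2=n.$$
The last assertion follows from \eqref{eq:monomial}, because $\gamma$ projects to a Gaussian vector in $\C^{n-1}$.
\end{proof}

\begin{lemma}\label{lm:top}
For $0\le m\le n$,
$$\varphi_n(s^{n-m}t^{2m})=\binom{2m}m\frac{\vol}{\omega_{2n}}.$$
\end{lemma}

\begin{proof}
By \eqref{eq:monomial} the left side is $\E|\Delta|\cdot\vol$, where $\Delta$ is the real $2n\times2n$ determinant with rows
$$\gamma_1,\ i\gamma_1,\ \dots,\ \gamma_{n-m},\ i\gamma_{n-m},\ 2\gamma'_1,\ \dots,\ 2\gamma'_{2m},$$
the $\gamma_j,\gamma_j'$ being independent Gaussian vectors. Now $|\Delta|$ is the product of the distances from each row to the span of its predecessors. Given the earlier vectors, the component of the next one orthogonal to that span is Gaussian. For $\gamma_j$ this component lies in a complex subspace of dimension $n-j+1$, and the two rows $\gamma_j,i\gamma_j$ together contribute the square of its length. For $\gamma'_j$ it lies in a real subspace of dimension $2m-j+1$. So by \eqref{eq:gauss},
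$$\E|\Delta|=\prod_{j=m+1}^n\frac j\pi\ \cdot\ 4^m\prod_{j=1}^m\frac{2j-1}{2\pi}=\frac{n!}{\pi^n}\binom{2m}m.\qedhere$$
\end{proof}

\subsection{Identifying the ideal}
We identify $\R[s,t]$ with the ring of symmetric polynomials in two variables by putting
$$s=xy,\qquad t=x+y.$$
Then $1+s+t=(1+x)(1+y)$, so
\begin{equation}\label{eq:powersum}
f_k=\frac{(-1)^{k+1}}k\,(x^k+y^k).
\end{equation}
Since $x$ and $y$ are the roots of $z^2-tz+s$, this gives \eqref{eq:recursion}. Put $I:=(f_{n+1},f_{n+2})\subset\R[s,t]$. The polynomials $m_{ab}:=x^ay^b+x^by^a$ with $a\ge b\ge0$ form a basis of $\R[s,t]$.

\begin{lemma}\label{lm:ideal}
A polynomial $P\in\R[s,t]$ lies in $I$ if and only if its coefficient of $x^ay^b$ vanishes for all $a,b\le n$. In particular $\dim\R[s,t]/I=\binom{n+2}2$.
\end{lemma}

\begin{proof}
The condition is necessary by \eqref{eq:powersum}. For the converse we must show that $m_{ab}\in I$ when $a>n$. Since $y=t-x$ and $x^2=tx-s$, we may write $x^{a-n-1}y^b=u+vx$ with $u,v\in\R[s,t]$. Multiplying by $x^{n+1}$ and symmetrizing,
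$$m_{ab}=u\,(x^{n+1}+y^{n+1})+v\,(x^{n+2}+y^{n+2})\in I.$$
Thus the $m_{ab}$ with $n\ge a\ge b\ge0$ give a basis of the quotient.
\end{proof}

\begin{proposition}\label{prop:kernel}
$\ker\varphi_n\subset I$.
\end{proposition}

\begin{proof}
For $P\in\R[s,t]$ let $\lambda(P)$ be the coefficient of $x^ny^n$ in $P$. Then $\lambda(s^{n-m}t^{2m})=\binom{2m}m$, so by Lemma~\ref{lm:top} the degree $2n$ part of $\varphi_n(P)$ is $\lambda(P)\vol/\omega_{2n}$. Hence $\lambda$ vanishes on the ideal $\ker\varphi_n$. If $P$ belongs to this ideal and $0\le a,b\le n$, then
\begin{equation}\label{eq:pairing}
\lambda(P\cdot m_{n-a,n-b})=2\cdot(\text{coefficient of $x^ay^b$ in $P$})
\end{equation}
is therefore zero. Now apply Lemma~\ref{lm:ideal}.
\end{proof}

\subsection{Bounding the dimension}
For $p,q\ge0$ with $p+q\le n$, put
$$E_{p,q}:=\C^p\times\R^q\times\{0\}^{n-p-q}\subset\C^n.$$
We show that an invariant valuation is determined by its restrictions to these subspaces, beginning with the case of degree two in $\C^2$.

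\begin{lemma}\label{lm:C2}
If $\psi\in\Val_2^{U(2)}$ and $\Kl_\psi(E_{1,0})=\Kl_\psi(E_{0,2})=0$, then $\psi=0$.
\end{lemma}

\begin{proof}
We first prove that $\dim\Val_2^{U(2)}\le2$. Taking degree two parts in Theorem~\ref{thm:alesker}, we see that this space is spanned by the averaged mixed volumes
$$\nu_A(K):=\int_{U(2)}\MV(K,K,gA,gA)\,dg .$$
By approximation it is enough to consider bodies $A$ and $K$ with smooth, positively curved boundaries. Let $h_K$ be the support function of $K$, and for $u\in S^3$ let $H_K(u)$ be its Hessian, viewed as a symmetric operator on the real hyperplane $u^\perp$. If $D$ denotes the polarization of the $3\times3$ determinant, then \cite[\S\S2.5, 5.3]{Sch}
$$\MV(K,K,A,A)=\frac14\int_{S^3}h_K\,D(H_K,H_A,H_A)\,du .$$
As $D$ is linear in its first argument,
$$\nu_A(K)=\int_{S^3}h_K(u)\,\tr\bigl(M(u)H_K(u)\bigr)\,du,$$
where $M(u)$ is the symmetric operator on $u^\perp$ such that, for all symmetric $X$,
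$$\tr(M(u)X)=\frac14\int_{U(2)}D\bigl(X,H_{gA}(u),H_{gA}(u)\bigr)\,dg .$$
Since $H_{gA}(gu)=gH_A(u)g^{-1}$, invariance of the Haar measure gives $M(gu)=gM(u)g^{-1}$ for $g\in U(2)$. The stabilizer of $u$ fixes $iu$ and acts on the plane $(\C u)^\perp$ as the full rotation group. So $M(u)$ is a scalar on $\R iu$ and a scalar on $(\C u)^\perp$. By transitivity the two scalars do not depend on $u$, and $\nu_A$ depends linearly on them. This proves the bound.

It now suffices to show that the map $\psi\mapsto(\Kl_\psi(E_{1,0}),\Kl_\psi(E_{0,2}))$ has rank two. The valuation $[\eta_1,\eta_2]$ is invariant under $O(4)$, so its two values are equal, and they are positive. Writing $\gamma=(z_1,z_2)$, the two values of $[\xi]$ are $\E|z_1|^2$ and
$$\E|\im(\bar z_1z_2)|<\tfrac12\E\bigl(|z_1|^2+|z_2|^2\bigr)=\E|z_1|^2 .$$
These are unequal, so the rank is two.
\end{proof}

\begin{proposition}\label{prop:bound}
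If $\phi\in\ValU_k$ and $\Kl_\phi(E_{p,q})=0$ whenever $2p+q=k$ and $p+q\le n$, then $\phi=0$. Consequently $\dim\ValU\le\binom{n+2}2$.
\end{proposition}

\begin{proof}
Since $-1\in U(n)$, Klain's theorem applies, and it suffices to show that $\Kl_\phi(E)=0$ for every real subspace $E$ of dimension $k$. Put the skew form $\im\langle\,,\rangle$ on the euclidean space $E$ into normal form. This gives a decomposition
$$E=E_1\oplus\dots\oplus E_N$$
into real lines and planes that are mutually orthogonal for the hermitian product. Call a summand \emph{standard} if it is a real line, a complex line, or a plane on which $\im\langle\,,\rangle$ vanishes. We use induction on the number of nonstandard summands. If there are none, then $E$ is the image of some $E_{p,q}$ under a unitary map, and $\Kl_\phi(E)=0$ by hypothesis.

Suppose that $E_1$ is nonstandard. Its complex span $Z$ is then a copy of $\C^2$, and is orthogonal to $F:=E_2\oplus\dots\oplus E_N$. Let $Q$ be a unit cube in $F$, and put
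$$\psi(K):=\phi(K+Q),\qquad K\in\K(Z).$$
A unitary map of $Z$, extended by the identity on $Z^\perp$, fixes $Q$. Hence $\psi\in\Val^{U(2)}$. If $K$ lies in a real plane $\Pi\subset Z$, then $\psi(K)=\Kl_\phi(\Pi\oplus F)\vol_2(K)$. This is homogeneous of degree two in $K$, so the degree two part $\psi_2$ of $\psi$ satisfies
$$\Kl_{\psi_2}(\Pi)=\Kl_\phi(\Pi\oplus F).$$
By the induction hypothesis the right side vanishes when $\Pi$ is standard. Lemma~\ref{lm:C2} gives $\psi_2=0$, and taking $\Pi=E_1$ we obtain $\Kl_\phi(E)=0$.

The bound on the dimension follows by summing over $k$, since there are $\binom{n+2}2$ pairs $(p,q)$ in all.
\end{proof}

\subsection{Proof of theorem}
By Lemma~\ref{lm:ideal} and Propositions~\ref{prop:kernel} and~\ref{prop:bound},
$$\binom{n+2}2=\dim\R[s,t]/I\le\dim\R[s,t]/\ker\varphi_n\le\dim\ValU\le\binom{n+2}2 .$$
So equality holds throughout: $\ker\varphi_n=I$ and $\varphi_n$ is surjective. By Lemma~\ref{lm:values}, $\varphi_n$ satisfies \eqref{eq:normalization}, and $V_1^{2n},W_1^n$ generate $\ValU$. In particular $\ValU_1$ is spanned by $\varphi_n(t)$, whose square is nonzero, so \eqref{eq:normalization} determines $\varphi_n$ uniquely. The relation \eqref{eq:recursion} was obtained from \eqref{eq:powersum}. It shows that the left vertical map of the diagram is well defined, and the diagram commutes by Lemma~\ref{lm:values}. \qed

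\section{Open questions}

{\bf 1.} Lemma~\ref{lm:ideal} identifies $\ValU$ with the symmetric part of the algebra $\R[x,y]/(x^{n+1},y^{n+1})$, that is, of $\Val^{SO(n)}\otimes\Val^{SO(n)}$. We reached this identification through the values in Lemma~\ref{lm:top}. Is there a geometric construction of it?

{\bf 2.} The principal kinematic formula is the inverse of the pairing that sends $\phi,\psi$ to the coefficient of $\vol$ in $\phi\cdot\psi$ \cite{Fu06,BF06}. By \eqref{eq:pairing}, the basis dual to the $m_{ab}$ consists of multiples of the $m_{n-a,n-b}$. Writing $m_{ab}$ for $\varphi_n(m_{ab})$, it follows that
$$\int_{U(n)}\int_{\C^n}\chi\bigl(K\cap(v+gK')\bigr)\,dv\,dg=\frac{\omega_{2n}}4\sum_{a,b=0}^n m_{ab}(K)\,m_{n-a,n-b}(K').$$
Explicit formulas in other bases were given in \cite{BF11}. In this one all the coefficients are equal, as in Nijenhuis's form of the euclidean formula \cite{Nij}. Do the valuations $m_{ab}$ have a direct geometric description?

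\end{document}
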